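\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Symmetric invariants of all semi-direct products $\gt{sl}_n\ltimes V$}
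\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite-dimensional $\gt{sl}_n$-module and $\gt q=\gt{sl}_n\ltimes V$. We describe the algebra $\C[\gt q^*]^{\gt q}$ for every $V$ and show that it is always finitely generated and Gorenstein, with rational singularities. For sums of copies of the defining representation and its dual, the answer is given in terms of Grassmannians and of covariants of binary forms. It includes a proof of a conjecture of O.\,Yakimova.
\end{abstract}
\maketitle

\section{Introduction}

Let $E=\C^n$, $G=\SL(E)$, $\gt g=\gt{sl}_n$, and let $V$ be a finite-dimensional $G$-module. Declaring $V$ an Abelian ideal, we obtain the Lie algebra $\gt q=\gt g\ltimes V$ of the group $Q=G\ltimes\exp(V)$. Put
$$X=V^*,\qquad B=\C[X]^G,\qquad R=\C[\gt q^*]^Q .$$
The algebra $R$ of {\it symmetric invariants} contains $B$. Since $Q$ is not reductive, general invariant theory does not even guarantee that $R$ is finitely generated.

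O.\,Yakimova \cite{Y} found all modules $X=mE\oplus kE^*$ for which $R$ is a polynomial ring, and conjectured a set of generators for $n>m>k\ge1$. D.\,Panyushev and Yakimova then settled the polynomiality problem for the simple groups not of type {\sf A} \cite{PY2,PY3}. They also treated most modules with a toral generic stabiliser \cite{PY1} and one more series in type {\sf A} \cite[Section~3]{PY3}.

Here we compute $R$ whether it is free or not, first for the modules of \cite{Y} and then for all $V$. Three families of algebras appear. Let $\cP_d$ be the space of binary forms of degree $d$.
\begin{itemize}
\item For $k<j\le m$, let $Y_{m,k,j}$ be the variety of pairs $(M,D)\in{\rm Mat}_{k\times m}\times\Lambda^j(\C^m)^*$ such that some $j$-dimensional $U\subset(\C^m)^*$ contains the rows $M_i$ of $M$ and $D\in\Lambda^jU$.
\item Let $\cC_N\subset\C[a_0,\dots,a_N]$ be the algebra of invariants of the polynomial $\sum a_it^{N-i}$ under the shifts $t\mapsto t+c$. This is the classical algebra of covariants $\C[\cP_N\oplus\C^2]^{\SL_2}$.
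\item For $0\ne f\in\cP_r$, let $Z_f\subset\mathbb P^1$ be its zero scheme. The spaces $H^0(Z_f,\cO(d))$ form a vector bundle over $\cP_r\setminus\{0\}$. Let $\cB_{r,d}$ be the algebra of regular functions on its total space. For $d\ge r$, it consists of the polynomials in $(f,\phi)\in\cP_r\oplus\cP_d$ that depend on $\phi$ only modulo $f$.
\end{itemize}

For $X=mE\oplus kE^*$ we may assume that $m\ge k$. If $m\ge n$, then $R=B$.

\begin{thm}\label{A}
Let $X=mE\oplus kE^*$ with $n>m\ge k$ and $m\ge1$.
\begin{itemize}
\item[({\sf i})] If $m>k$, write $n-k=d(m-k)+r$ with $0<r\le m-k$. Then $R\cong\C[Y_{m,k,k+r}]$. The ideal of relations between the coordinates of $M$ and $D$ is generated by the Pl\"ucker relations for $D$ and the equations $M_i\wedge D=0$. Conjecture~4.10 of \cite{Y} is true.
\item[({\sf ii})] If $m=k$, then $R\cong\cC_{n-k}[M]/(\det M-a_0)$, where $M$ is a $k{\times}k$-matrix of variables.
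\end{itemize}
\end{thm}

\begin{thm}\label{B}
Let $X$ be any $G$-module without trivial summands. Then $R$ is a polynomial ring over $B$, unless $X$ or $X^*$ occurs in Theorem~\ref{A} or in the following list.
\begin{itemize}
\item[({\sf i})] $\Lambda^2E\oplus kE^*$ with $n,k$ even and $2\le k\le n-4$. Here
$$R\cong\C[Z,p,b_2,b_4,a_4,a_6,\dots,a_{n-k}]/(pb_4-b_2^2+4a_4\det Z),$$
where $Z$ is a skew-symmetric $k{\times}k$-matrix of variables.
\item[({\sf ii})] $2\Lambda^2E\oplus X'$ with $n=2r\ge4$ and $X'=0,\,E,\,E^*$. Here $R\cong\cB_{r,2r-4}$, $\cB_{r,2r-3}$, $\cB_{r,2r-5}$, respectively.
\item[({\sf iii})] $2\Lambda^2E\oplus X'$ with $n=2r+1\ge5$ and $X'=E,\,E^*$. Here $R\cong\cB_{r,2r-1}$, $\cB_{r-1,2r-1}$, respectively.
\end{itemize}
\end{thm}

It follows that the theorems of Hilbert, Hochster--Roberts, and Boutot extend to these non-reductive actions.

\begin{thm}\label{C}
For every finite-dimensional $\SL_n$-module $V$, the algebra $\C[\gt q^*]^Q$ is finitely generated, factorial, and Gorenstein, and it has rational singularities.
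\end{thm}

\section{Restrictions to stabilisers}

We identify $\gt g^*$ with $\End E/\C\,{\rm id}$ by the trace form and write points of $\gt q^*$ as $(A,x)$. For a function $F$ on $\gt q^*$, set $F_x=F(\,\cdot\,,x)\in\cS(\gt g)$. The group $\exp(V)$ moves $A$ along the annihilator of the stabiliser $\gt g_x$. Hence a $G$-invariant $F$ lies in $R$ if and only if $F_x\in\cS(\gt g_x)$ for generic $x$, see \cite[Section~2]{Y}. The same holds for any connected group $H$ in place of $G$, and then we write $R(H,X)$ for $R$.

The algebra $R$ is bi-graded. Since $Q$ has no non-trivial characters, all factors of an invariant are invariants. Thus $R$ is factorial. Likewise, every $G$-stable prime divisor in $X$ is the zero set of an element of $B$.

An open subset is {\it big} if its complement contains no divisors. We use Igusa's lemma in the following form, cf.\ \cite[Theorem~4.12]{VP}. Let $Z\to Y$ be a morphism of irreducible varieties such that $Y$ is normal and the image contains a big open subset. Then each regular function on $Z$ that is constant on generic fibres comes from $Y$.

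The next two lemmas are variants of \cite[Lemma~3.5]{Y1} and \cite[Lemma~2.3]{Y}. Given functions $F_1,\dots,F_l$, call $x$ {\it good} if $F_{1,x},\dots,F_{l,x}$ are algebraically independent, and {\it bad} otherwise. Good points form an open set.

\begin{lm}\label{good}
Let $U\subset X$ be open and $G$-stable, and let $F_1,\dots,F_l\in\C[\gt g^*\times U]^Q$ be homogeneous of positive degrees in $A$. Suppose that the $F_{i,x}$ generate $\cS(\gt g_x)^{\gt g_x}$ for generic $x$, and that each prime divisor of $U$ contains a good point. Then $\C[\gt g^*\times U]^Q$ is the polynomial ring $\C[U]^G[F_1,\dots,F_l]$.
\end{lm}
\begin{proof}
Let $F$ be an invariant of degree $e$ in $A$. The monomials in the $F_i$ of degree $e$ in $A$ are maps $U\to\cS^e(\gt g)$, linearly independent at each good point. The value $F_x$ lies in their span for generic $x$, hence for all good $x$. The coefficients are regular on a big subset of $U$, so on $U$. By uniqueness they are $G$-invariant.
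\end{proof}

\begin{lm}\label{ind1}
If $\ind\gt g_x\le1$ for generic $x$, then $R=B$ or $R=B[F]$ is a polynomial ring over $B$.
\end{lm}
\begin{proof}
The algebra $R$ is generated by irreducible bi-homogeneous polynomials. Let $F,F'$ be two of them, of degrees $e,e'>0$ in $A$. For generic $x$, the forms $F_x,F'_x$ are algebraically dependent. Hence $F^{e'}/F'^{\,e}\in\C(X)$, and unique factorisation gives $F'\in\C F$.
\end{proof}

\begin{lm}\label{red}
If $X=X_1\oplus X_2$ and the orbit $Gx_1$ is open in $X_1$, then restriction to $x_1$ is an isomorphism $R\cong R(G_{x_1},X_2)$.
\end{lm}
\begin{proof}
The orbit is big, because $\C[X_1]^G=\C$. So restriction identifies $\C[\gt q^*]^G$ with $\C[\gt g^*\times X_2]^{G_{x_1}}$. The condition $F_x\in\cS(\gt g_x)$ is the same on both sides.
\end{proof}

\section{Modules related to the defining representation}

Let $X=mE\oplus kE^*$. Its points are pairs of matrices $v\colon\C^m\to E$, $w\colon E\to\C^k$. Set $M=wv$. The algebra $R$ consists of the $G$-invariant polynomials in $(A,v,w)$, $A\in\End E$, that do not change under
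\begin{equation}\label{moves}
A\mapsto A+v\xi+\eta w+c\,{\rm id}\qquad(\xi\in{\rm Mat}_{m\times n},\ \eta\in{\rm Mat}_{n\times k},\ c\in\C).
\end{equation}

\subsection{The case $k=0$}
We carry out the induction indicated in \cite[Remark~4.4]{Y}. Allow any $n,m\ge1$ and write $n=dm+r$ with $0<r\le m$. For $I\subset\{1,\dots,m\}$ with $|I|=r$, let $v_I$ consist of the corresponding columns of $v$. Put
\begin{equation}\label{D0}
D_I=\det(v\,|\,Av\,|\dots|\,A^{d-1}v\,|\,A^dv_I),\qquad D=\textstyle\sum D_Ie_I^*\in\Lambda^r(\C^m)^*.
\end{equation}
These polynomials lie in $R$, since \eqref{moves} adds to each block of columns only linear combinations of columns from the preceding blocks.

\begin{lm}\label{k0}
The map $D$ sends $\gt q^*$ onto the cone $Y_{m,0,r}$ of decomposable $r$-forms, and $R=\C[Y_{m,0,r}]$.
\end{lm}
\begin{proof}
If $d=0$, then $R=B$ and this is classical. If $d>0$, then the orbit of $v=\binom{\rm id}{0}$ is open, and its isotropy group is the group $Q$ for $(n-m,m,0)$. The coadjoint space of this group consists of the matrices $A=\left(\begin{smallmatrix}0&0\\v'&A'\end{smallmatrix}\right)$, with $A'$ taken modulo scalars. For them $A^iv=\binom{0}{A'^{\,i-1}v'}$, so $D(A,v)=D(A',v')$. Now use Lemma~\ref{red} and induction on $d$.
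\end{proof}

\subsection{The case $m=k$}
Let $N=n-k\ge1$. Here $B=\C[M]$ is a polynomial ring. Set
$$P(t)=(-1)^k\det\begin{pmatrix}t+A&v\\w&0\end{pmatrix}=a_0t^N+\dots+a_N,\qquad a_0=\det M .$$
The $a_i$ are $G$-invariant, and \eqref{moves} replaces $P(t)$ by $P(t+c)$. For the related invariants of $\gt{gl}_n\ltimes V$, see \cite[Remark~4.5]{Y}.

\begin{proof}[Proof of Theorem~\ref{A}{\rm({\sf ii})}]
Suppose that $\rk v=\rk w=k$. Up to a non-zero factor, $P(t)$ is the determinant of the map $t\iota+\bar A\colon\ker w\to E/\im v$ induced by $t+A$, and $\bar A$ is arbitrary.

If $\det M\ne0$, then $\iota$ is invertible and $\gt g_x=\gt{sl}(\ker w)$. So $a_{1,x},\dots,a_{N,x}$ are algebraically independent and generate an algebra containing $\cS(\gt g_x)^{\gt g_x}$. If $\rk M=k-1$, then $\iota$ has corank one, and diagonal maps $\bar A$ give all polynomials of degree $N-1$. Thus the prime divisor $\det M=0$ contains a good point.

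The proof of Lemma~\ref{good} now shows that $R$ lies in the polynomial ring
$$B[a_1,\dots,a_N]=B\otimes_{\C[a_0]}\C[a_0,\dots,a_N].$$
By \eqref{moves}, $R$ is its subring of invariants of the shifts. As $B$ is free over $\C[a_0]$, we get $R=B\otimes_{\C[a_0]}\cC_N$.
\end{proof}

\subsection{The case $0<k<m$}
Take $d,r$ as in Theorem~\ref{A}, and set $j=k+r$, $Y=Y_{m,k,j}$. We use the same pencil as above, which is Rosenbrock's system matrix from control theory. For $|I|=j$, let $D_I$ be the determinant of the map
\begin{gather*}
E[t]_{<d}\oplus\bigl(\C^m[t]_{<d}\oplus\C^It^d\bigr)\to E[t]_{\le d}\oplus\C^k[t]_{<d},\\
(y,u)\mapsto\bigl((t-A)y-vu,\ wy\bigr).
\end{gather*}
The two spaces have the same dimension, and $D_I$ is $G$-invariant. The three summands in \eqref{moves} amount to the substitution $u\mapsto u+\xi y$, a unipotent change in the target, and a shift of $t$. All of these have determinant one, so $D_I\in R$.

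The map $D=\sum D_Ie_I^*$ is $\SL_m$-equivariant. It is homogeneous in $v$, in $w$, and, as rescaling $t$ shows, in $A$. For $k=0$, passing to the quotient by $(t-A)E[t]_{<d}$ gives back \eqref{D0}, up to sign.

\begin{proof}[Proof of Theorem~\ref{A}{\rm({\sf i})}]
The variety $Y$ is the birational image of the vector bundle with fibre $kU\oplus\Lambda^jU$ over the Grassmannian of subspaces $U$. This homogeneous bundle is completely reducible. By Kempf's theorem \cite{Ke}, $Y$ is normal and has rational singularities. In the bundle, the condition $\rk M<k$ has codimension $r+1\ge2$. Hence $Y^\circ=\{\rk M=k\}$ is big in $Y$.

The matrices of rank $k$ form the $\SL_m$-orbit of $M_0=({\rm id}\,|\,0)$. Each pair $(v,w)$ with $wv=M_0$ is $G$-conjugate to one with
$$E=\C^k\oplus E',\qquad w=({\rm id}\,|\,0),\qquad v={\rm id}\oplus v',\qquad v'\colon\C^{m-k}\to E'.$$
At such points an element $F\in R$ does not depend on the first $k$ rows and columns of $A$. So we may take $A=0\oplus A'$. Then $F$ becomes a symmetric invariant for $(n-k,m-k,0)$. By Lemma~\ref{k0}, it is a polynomial in $D'=D(A',v')$.

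At these points the map defining $D_I$ splits into a direct sum. Its first summand is $(y,u)\mapsto(ty-u,y)$. It has determinant $\pm1$ if $I\supset\{1,\dots,k\}$ and is not onto otherwise. Therefore
$$D=\pm e_1^*\wedge\dots\wedge e_k^*\wedge D'.$$
By $\SL_m$-equivariance, $(M,D)$ maps $\gt q^*$ to $Y$, the image contains $Y^\circ$, and each $F\in R$ is constant on the fibres over $Y^\circ$. Igusa's lemma gives $R=\C[Y]$.

For the relations we use Kostant's Casimir argument. Let $W_\lambda$ be the simple $\GL_m$-module of highest weight $\lambda$, and $\pi_j$ the $j$-th fundamental weight. The component of bi-degree $(a,b)$ in $\C[M]\otimes\C[Y_{m,0,j}]$ is
$$\textstyle\bigoplus_\lambda S_\lambda\C^k\otimes W_\lambda\otimes W_{b\pi_j},$$
where $\lambda$ runs over the partitions of $a$ with at most $k$ parts. Consider $\omega=\sum E_{il}\otimes E_{li}\in\gt{gl}_m\otimes\gt{gl}_m$. It acts diagonalisably. Since $(\lambda,b\pi_j)=ab$, the kernel of $\omega-ab$ is the sum of the Cartan components $S_\lambda\C^k\otimes W_{\lambda+b\pi_j}$. This kernel is multiplicity free, and its highest weight vectors are products of non-zero functions on $Y$. So it embeds in $\C[Y]$.

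By the Leibniz rule, the image of $\omega-ab$ lies in the ideal generated by the image for $a=b=1$. The latter is spanned by the coordinates of the forms $M_i\wedge D$, which vanish on $Y$. This proves the statement on relations.

Finally, $D_I$ has degree $dk$ in $w$ and degree $(m-k)\binom d2+dr$ in $A$. The elements of $R$ with these two degrees form the span of the $D_I$, a simple $\SL_m$-module. The invariants ${\bf F}_I$ of \cite[Lemma~4.7]{Y} (or ${\bf F}$, if $r=m-k$) have the same degrees and span a non-zero $\SL_m$-module. The two spans therefore coincide, and $R=B[\{{\bf F}_I\}]$, as conjectured.
\end{proof}

\begin{rmk}
There are no relations in part ({\sf i}) exactly when $r=m-k$, or $k=0$ and $r\in\{1,m-1\}$. In part ({\sf ii}), $R$ and $\cC_{n-k}$ have the same embedding codimension, and $\cC_N$ is free only for $N\le2$. This recovers the classification of \cite{Y}.
\end{rmk}

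\section{Modules with one bilinear form}\label{s-one}

We begin with linear algebra. Let $S$ be a skew form with kernel $K$ on a space $L$ of dimension $N$. Let $\Gamma=\Sp(L/K)\ltimes\Hom(L/K,K)$ be the group of its automorphisms fixing $K$ pointwise. For a symmetric form $T$, write $\det(tS+T)=\sum a_it^{N-i}$. This polynomial is even, so only the indices $i\equiv N\pmod 2$ are considered. Cases (a) and (b) below are known in other terms \cite{PPY,PY3}.

\begin{lm}\label{pencil}
{\rm({\sf i})} Fix $T|_K$, of corank $c$, and let the other entries of $T$ vary. If $c=0$, then $a_{\dim K}$ is a fixed non-zero multiple of $\det T|_K$, and the $a_i$ with $i>\dim K$ are algebraically independent. If $c>0$, then $a_i=0$ for $i<\dim K+c$, and the other $a_i$ are algebraically independent.

{\rm({\sf ii})} The $\Gamma$-invariant polynomials in $T$ are freely generated by
\begin{itemize}
\item[(a)] the $a_i$ with $i>0$, if $\dim K\le1$ and $T$ is arbitrary;
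\item[(b)] $a_3,\dots,a_N$, if $K=\langle\kappa\rangle$ and $T$ is subject to $T(\kappa,\kappa)=0$;
\item[(c)] $T(\kappa,\lambda)$, $T(\lambda,\lambda)$, $a_4,\dots,a_N$, if $K=\langle\kappa,\lambda\rangle$ and $T$ is subject to $T(\kappa,\kappa)=0$.
\end{itemize}
\end{lm}
\begin{proof}
({\sf i}) Split off the non-degenerate part of $T|_K$ by passing to its $T$-orthogonal complement. We are left with $\left(\begin{smallmatrix}tS'+T'&C^t\\C&0\end{smallmatrix}\right)$, where $S'$ is non-degenerate, $C$ has $c$ rows, and $T',C$ are arbitrary. For $c=0$, apply Chevalley's theorem for $\gt{sp}$.

For $c>0$, the determinant vanishes unless $\rk C=c$. In that case it is a multiple of $\det(tS'+T')|_{\ker C}$, with a factor that can be adjusted by rescaling $C$. On a generic $\ker C$ the corank of $S'$ is at most one. So block-diagonal forms give a dense set of even polynomials of degree at most $\dim\ker C=N-\dim K-c$.

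({\sf ii}) We may assume that $K\ne0$. In (a) and (c), $\det T|_K$ is, up to a scalar, a power of a linear form $\alpha$ from the list. Where $\alpha\ne0$, an element of $\Hom(L/K,K)$ splits off $K$. By Chevalley's theorem, every invariant is then a polynomial in the listed ones and $\alpha^{-1}$. The listed invariants other than $\alpha$ stay independent on $\alpha=0$ by ({\sf i}), so negative powers do not occur.

In (b), an invariant is determined by its restriction to one value $C\ne0$, as $\Sp(L/K)$ is transitive on these values. By invariance under $\Hom(L/K,K)$, the restriction depends only on $T'|_{\ker C}$. Now apply (a) to $\ker C$.
\end{proof}

\begin{prop}\label{one}
Theorem~\ref{B} holds for $X=W\oplus mE\oplus kE^*$ with $W=\cS^2E$ or $\Lambda^2E$.
\end{prop}
\begin{proof}
Write $x=(S,v,w)$, where $S\colon E^*\to E$ and $S^t=\varepsilon S$. Put
$$u=(v\,|\,Sw^t),\qquad L=\ker u^t\subset E^*,\qquad T=AS-SA^t,\qquad N=n-m-k,$$
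and let $K$ be the kernel of $S|_L$. As $A$ varies, $T|_L$ runs through all $(-\varepsilon)$-symmetric forms whose restriction to $L\cap\ker S$ is zero. If $\varepsilon=-1$ and $n$ is odd, let $\kappa\in\ker S$ be the vector of submaximal Pfaffians of $S$.

Let $N\ge1$ and let $x$ be generic. Then
$$\gt g_x=\{S\eta\mid\eta^t=-\varepsilon\eta,\ \eta u=0\}.$$
This is clear for invertible $S$. Otherwise $S\eta v=0$ and the symmetry of $v^t\eta v$ give $\eta v=c\kappa\kappa^tv$ for some $c\in\C$, and we replace $\eta$ by $\eta-c\kappa\kappa^t$. Since $2\tr(AS\eta)=\tr(T\eta)$, the space $\gt g_x^*$ is identified with the space of forms $T|_L$. The group $G_x^\circ$ acts on it through ${\rm SO}(L)$ or $\Gamma$.

For $N=1$, and hence for all $N\le1$, we get $\dim\gt g_x\le1$, and Lemma~\ref{ind1} applies. Assume that $N\ge2$ and set
$$P(t)=\det\begin{pmatrix}tS+T&u\\\varepsilon u^t&0\end{pmatrix}=\sum a_it^{N-i}.$$
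For injective $u$ this is a non-zero multiple of $\det(tS+T)|_L$. Thus $a_i\in R$.

Let $p=\det S$ if $\varepsilon=1$. For $\varepsilon=-1$, let $p=\Pf S$ if $n$ is even, $p=\kappa^tv$ if $n$ is odd and $m=1$, and $p=1$ otherwise. On a big subset $U$ of $\{p\ne0\}$ the following hold:
\begin{itemize}
\item $S$ has the maximal possible rank and $u$ is injective;
\item $L\cap\ker S=0$, unless $\varepsilon=-1$, $n$ is odd, and $m=0$;
\item on the image $\bar L$ of $L$ in $E^*/\ker S$, the corank of $S$ is at most $1$ if $\varepsilon=1$ and at most $2$ if $\varepsilon=-1$.
\end{itemize}
Indeed, fix $S$ of maximal rank. The columns of $u$ are arbitrary vectors of $E$ or of $\im S$, so injectivity fails in codimension at least $N$. The condition $\kappa\in L$ consists of $m$ equations. On the remaining set, $u\mapsto\bar L$ is a homogeneous fibration over a Grassmannian, where the excluded coranks occur in codimension at least $3$.

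We now apply Lemma~\ref{good} case by case.

\smallskip
{\it 1. The case $\varepsilon=1$.} Take $a_2,a_4,\dots$, and for even $N$ replace $a_N$ by $\Pf\left(\begin{smallmatrix}T&u\\-u^t&0\end{smallmatrix}\right)$. Generically these are basic invariants of $\gt{so}(L)$. They stay independent if $\dim K=1$, since block-diagonal $T|_L$ give the polynomials $c_1^2\prod_{i\ge2}(t^2+c_i^2)$, multiplied by $t$ for odd $N$. So all points of $U$ are good. A good point on $p=0$ is given by $S=S'\oplus0$ of corank one, with $v,w$ generic in the first block.

\smallskip
From now on $\varepsilon=-1$.

{\it 2. The case of odd $n$ and $m=0$.} On $U$ we have $K=\langle\kappa\rangle\oplus w^t\ker(wSw^t)$, and the only condition on $T|_L$ is $T(\kappa,\kappa)=0$. For even $k$, take the invariants in Lemma~\ref{pencil}(b). They stay independent when $\dim K=3$, by part ({\sf i}) of that lemma. For odd $k$, we have $\dim K=2$ on $U$. Take the invariants in (c), with $\lambda=w^t\nu$, where $\nu$ is the vector of submaximal Pfaffians of $wSw^t$.

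\smallskip
In the remaining cases we start with all $a_i$, $i>0$. By Lemma~\ref{pencil}, they generate $\cS(\gt g_x)^{\gt g_x}$ generically and all points of $U$ are good. Only the divisor $p=0$ needs attention.

{\it 3. The case $m\ge2$.} For odd $n$ we have $p=1$. For even $n$, take $S=S'\oplus0$ of corank two, let two columns of $v$ span the second block, and let the other columns and $w$ be generic in the first block. Then $L\cap\ker S=0$ and $\dim K\le1$, so this point is good.

\smallskip
{\it 4. The case $m=1$.} On $p=0$ we have $L\cap\ker S\ne0$. Take $S=S'\oplus0$ of corank one or two and $w$ generic in the first block. Take $v$ generic in the first block for odd $n$ and in the second block for even $n$. Then $L$ is the sum of a line in $\ker S$ and a generic subspace of the first block.

If $N$ is even, then $\dim K=2$ and $\det T|_K$ is non-constant, so the point is good. If $N$ is odd, then this point, and hence a generic point of $p=0$, is of type (b). Therefore $p$ divides $a_1$. Divide $a_1$ by the largest possible power of $p$. At a generic point of $p=0$ the quotient is a non-zero linear form. It is transcendental over $\C[a_3,\dots,a_N]$, which is algebraically closed in $\cS(\gt g)$ by (b) and contains no linear forms. So the point is good for the modified invariants.

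\smallskip
{\it 5. The case of even $n$ and $m=0$.} By Lemma~\ref{ind1} we may assume that $N\ge3$. Consider the curves
$$S=S'\oplus\tau J,\qquad w=(w'\,|\,0),\qquad J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right),$$
with $\Pf S'=1$ and $w'$ generic. On them $p=\tau$. The $G$-orbits of their points with $\tau=0$ are dense in $\{p=0\}$. Hence divisibility of an invariant by powers of $p$ can be tested on these curves. Here $L=L'\oplus\C^2$, and $P(t)$ is a constant multiple of
\begin{equation}\label{block}
\det\begin{pmatrix}tS|_{L'}+T'&C^t\\C&\tau(tJ+T'')\end{pmatrix},
\end{equation}
where the entries of $T',C,T''$ are independent linear functions of $A$ for every $\tau$.

Let $k$ be odd, and let $\lambda$ span the kernel of $S|_{L'}$. Then $a_1$ is a non-zero multiple of $\tau^2T'(\lambda,\lambda)$. At $\tau=0$, Lemma~\ref{pencil}({\sf i}) shows that $a_3=0$ and that $T'(\lambda,\lambda),a_5,\dots,a_N$ are independent. None of them involves $T''$. In contrast, $a_3/\tau$ involves $T''$ at $\tau=0$. To see this, take $T$ supported on $\langle\lambda\rangle\oplus\C^2$ and note that
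$$\det\begin{pmatrix}0&1&0\\1&0&\tau t\\0&-\tau t&\tau c\end{pmatrix}=-\tau c.$$
Thus $R=B[a_1/p^2,\,a_3/p,\,a_5,\dots,a_N]$.

Let $k$ be even. Put $Z=wSw^t$ and $q=\det Z$, so that $a_0=p^2q$. Expand the Schur complement of the first block in \eqref{block} in powers of $t^{-1}$. It equals $\theta J+\Theta$, where
$$\theta=\tau t+\gamma t^{-1}+O(t^{-3}),\qquad\Theta=\Theta^t=\tau T''+O(t^{-2}).$$
Here $\gamma$ is a non-zero quadratic form in $C$, and the remainders involve neither $\tau$ nor $T''$. Hence $P(t)=qt^{N-2}(1+et^{-2}+\dots)(\theta^2+\det\Theta)$, with $e$ depending only on $T'$. This gives
$$a_2=q\bigl(2\tau\gamma+\tau^2(\det T''+e)\bigr),\qquad a_4=q\bigl(\gamma^2+\tau\ell+O(\tau^2)\bigr),$$
where $\ell$ has degree at most one in $T''$. So $b_2=a_2/p$ and $b_4=(b_2^2-4qa_4)/p$ lie in $R$.

At $\tau=0$ we have $b_2^2=4qa_4$. Thus $b_2,a_6,\dots,a_N$ are independent there by Lemma~\ref{pencil}({\sf i}), and they do not involve $T''$. The invariant $b_4$ contains the term $4q^2\gamma\det T''$. Consequently the polynomial ring $(B/p)[b_2,b_4,a_6,\dots,a_N]$ embeds in $R/p$.

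Let $R'=B[b_2,b_4,a_4,\dots,a_N]/(pb_4-b_2^2+4qa_4)$. The map $R'\to R$ becomes bijective after inverting $p$, by Lemma~\ref{good}. The ring $R'/p$ is a domain algebraic over the above polynomial ring, so $R'/p\to R/p$ is injective. Hence $R'=R$.

It remains to note that $B=\C[p,Z]$. This holds after inverting $p$, by the first fundamental theorem for $\Sp_n$, and the entries of $Z$ are independent on $p=0$. For $k\ge2$ we obtain Theorem~\ref{B}({\sf i}). For $k=0$, we have $q=1$ and the relation eliminates $a_4$.
\end{proof}

\section{Modules with two bilinear forms}\label{s-two}

In this section $n\ge4$ and $r=\lfloor n/2\rfloor$. For a skew matrix $S$ of even size, put $S^\#=\Pf(S)S^{-1}$; its entries are polynomials. We use Kostant's criterion \cite{Ko}: the differentials of the basic invariants of a semisimple Lie algebra form a basis of the centraliser at each regular element, and the regular elements form a big subset.

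\subsection{A symmetric and a skew form}
Modules of this kind have toral generic stabilisers and belong to the circle of \cite{PY1}. We include a direct argument.

\begin{prop}\label{toral}
If $X=\cS^2E\oplus\Lambda^2E^*$ or $\cS^2E\oplus\Lambda^2E$, then $R$ is a polynomial ring over $B$.
\end{prop}
\begin{proof}
Write $x=(S,\Omega)$ and let $1\le i\le r$. In the first case set $\xi_i=(S\Omega)^{2i-1}$. In the second, let $\xi_i$ be the coefficient of $z^{2i-2}$ in $\Omega\adj(S+z\Omega)$. For even $n$, replace $\xi_r$ by $\Omega^\#\adj S$ and $S\Omega^\#$, respectively.

If $\det S\ne0$, then $\Omega$ can be viewed as an element of $\gt{so}(S)$, and the $\xi_i$ are the differentials of a set of basic invariants. By Kostant's criterion, Lemma~\ref{good} applies to the functions $\tr(A\xi_i)$ once we have a good point with $\det S=0$.

For even $n$, take $\Omega$ invertible and $S$ such that $S\Omega^{\pm1}$ is a regular nilpotent element of $\gt{sp}_n$. The $\xi_i$ are non-zero multiples of its $r$ non-zero odd powers. For odd $n$, add to such a pair of size $n-1$ a line with $S=1$, $\Omega=0$.
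\end{proof}

\subsection{Two skew forms of opposite types}
For even $n$ and $X'=0$, the next statement is in \cite[Section~3]{PY3}.

\begin{prop}\label{opp}
If $X=\Lambda^2E\oplus\Lambda^2E^*\oplus X'$ with $X'=0$ or $E$, then $R$ is a polynomial ring over $B$.
\end{prop}
\begin{proof}
Write $x=(S,\Omega)$ or $(S,\Omega,v)$, and $C=S\Omega$. Then $\det(z-C)=z^{n-2r}f(z)^2$ with $f\in B[z]$ monic of degree $r$. Suppose that the roots $z_i$ of $f$ are distinct and non-zero. Then $(E,S,\Omega)$ is the direct sum of the eigenplanes $E_i$ of $C$ and, for odd $n$, a line where both forms vanish. The stabiliser of $(S,\Omega)$ is $\bigoplus\gt{sl}(E_i)$. If all components $v_i\in E_i$ of $v$ are non-zero, then the stabiliser of $(S,\Omega,v)$ is Abelian, with basis $v_i\otimes\Omega v_i$.

Put $g(z)=(f(z)-f(C))/(z-C)$ and $\Pi(z)=C^{n-2r}g(z)$. Then $\Pi(z_i)$ is a non-zero multiple of the projection to $E_i$. According as $X'=0$ or $E$, let $\phi=\sum_{i<r}\phi_iz^i$ be the remainder modulo $f$ of
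\begin{equation}\label{phi}
2\tr\bigl((A\Pi)^2\bigr)-(\tr A\Pi)^2\qquad\text{or}\qquad\langle\Omega gv,A\Pi v\rangle .
\end{equation}
At the above points, $\phi(z_i)$ is a non-zero multiple of the Casimir element of $\gt{sl}(E_i)$ or of $v_i\otimes\Omega v_i$. So the $\phi_i$ lie in $R$ and freely generate $\cS(\gt g_x)^{\gt g_x}$ there. The conditions $v_i=0$ have codimension two. Hence a prime divisor of bad points is given by an invariant $b(S,\Omega)$ not involving $v$. It is homogeneous in $S$, because the $\phi_i$ are.

Choose a basis $e_1,\dots,e_{n-r},e'_1,\dots,e'_r$, put $e_{r+1}=0$ for even $n$, and take
$$S=\sum_{i\le r}e_{i+1}\wedge e_i',\qquad\Omega=\sum_{i\le r}e_i^*\wedge e_i'^{\,*},\qquad v=e_1 .$$
The one-parameter subgroup of $G$ with weight $i-r-1$ on $e_i$ and the opposite weight on $e_i'$ fixes $\Omega$ and rescales $S$. In particular, $f=z^r$. Since $Ce_i=\pm e_{i+1}$, the $r$ coefficients of $\Pi(z)v$ are linearly independent and $\Omega g(0)v\ne0$. For $A=y\otimes\eta$, the expressions \eqref{phi} become $\langle\eta,\Pi y\rangle^2$ and $\langle\Omega gv,y\rangle\langle\eta,\Pi v\rangle$. Their values are dense in $\C[z]/(z^r)$. So this point is good, and $b(0,\Omega)=b(S,\Omega)\ne0$. Therefore $b$ depends only on $\Omega$, which forces $n$ to be even and $b=\Pf\Omega$.

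At a generic point of $\Pf\Omega=0$ the decomposition into planes persists, with $\Omega|_{E_1}=0$ and $z_1=0$. For $X'=0$ such a point is good. For $X'=E$, the coefficient $\phi_0=\phi(z_1)$ vanishes there, and we replace it by $\phi_0/\Pf\Omega$. Deform the point by setting $\Omega|_{E_1}=\tau J$. Lagrange's interpolation formula shows that at $\tau=0$ the element $\phi_0/\tau$ has a non-zero component in $\gt{sl}(E_1)$. The elements $\phi_1,\dots,\phi_{r-1}$ span the $v_i\otimes\Omega v_i$ with $i\ge2$. The point is now good, and Lemma~\ref{good} applies.
\end{proof}

\subsection{Pencils of skew forms}\label{s-pen}

\begin{proof}[Proof of Theorem~\ref{B}{\rm({\sf ii})}]
For $z=(z_0,z_1)$, put $S(z)=z_0S_0+z_1S_1$ and $f(z)=\Pf S(z)$. The set $\{f\ne0\}$ is big in $X$. Choose locally $z'$ with $\det(z,z')=1$ and set $\dot S=S(z')$. This matrix has degree $-1$ in $z$ and is defined modulo $S(z)$. So $\Pi=\dot S\,S(z)^\#$ and $\Pi\dot S$ are well defined modulo $f$, of degrees $r-2$ and $r-3$. For $X'=0,E,E^*$, let $\phi$ be
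$$2\tr\bigl((A\Pi)^2\bigr)-(\tr A\Pi)^2,\qquad\langle S(z)^\#v,A\Pi v\rangle,\qquad w\Pi A\Pi\dot Sw^t ,$$
respectively. This is a section of $\cO(d)$ on $Z_f$, with $d=2r-4,\ 2r-3,\ 2r-5$. The pair $(f,\phi)$ defines an $\SL_2$-equivariant morphism from $\gt g^*\times\{f\ne0\}$ to the bundle defining $\cB_{r,d}$.

On $U=\{\Pf S_1\ne0\}$, put $z_0=1$, $S=-S_0$, $\Omega=S_1^{-1}$, and, in the third case, $v=S_1w^t$. Then $f$ and $\phi$ agree with those of Proposition~\ref{opp}, up to powers of $\Pf S_1$. By its proof, $U$ contains no divisor of bad points. Moreover, $\C[U]^G$ is generated by the coefficients of $f$ and $1/\Pf S_1$. This follows from Igusa's lemma, because $f$ is surjective and its generic fibres contain dense orbits.

By Lemma~\ref{good}, the algebra $\C[\gt g^*\times U]^Q$ is the algebra of functions on the part of the bundle over $\{f(0,1)\ne0\}$. The $\SL_2$-translates of $U$ cover $\{f\ne0\}$, so $R=\cB_{r,d}$.
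\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}{\rm({\sf iii})}]
Write $E^*=\cP_{r-1}\oplus\cP_r^*$ and consider the Kronecker pencil
$$S_\ell\bigl((a,\alpha),(a',\alpha')\bigr)=\alpha'(\ell a)-\alpha(\ell a'),\qquad\ell\in\cP_1 .$$
An element of its isotropy group $H\subset G$ preserves $\cP_r^*$, the span of the kernels of the forms $S_\ell$. The induced maps on $\cP_{r-1}$ and $\cP_r$ commute with multiplication by linear forms. So they equal a common scalar, which is $1$ since the determinant is $1$. Thus the element is $(a,\alpha)\mapsto(a,\alpha+\psi(a))$, with $\psi(a)(\ell a')$ symmetric in $a,a'$. In the monomial bases this says that $\psi$ is a Hankel matrix, that is, $\psi(a)=h(a\,\cdot\,)$ with $h\in\cP_{2r-1}^*$.

Hence $H=\cP_{2r-1}^*$ is a vector group. By dimension the orbit of the pencil is open, and $R=R(H,X')$ by Lemma~\ref{red}.

Let $X'=E^*$ and $a\ne0$. Then $H$ is transitive on the values of $\alpha$, and the stabiliser of $(a,\alpha)$ is the annihilator of $a\cP_r$. So $R$ consists of the polynomials in $a$ and $\phi\in\gt h^*=\cP_{2r-1}$ that depend on $\phi$ only modulo $a$. This is $\cB_{r-1,2r-1}$. For $X'=E=\cP_{r-1}^*\oplus\cP_r$, the component in $\cP_r$ plays the role of $a$.
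\end{proof}

For $X'=0$ the same proof gives the polynomial ring $R=\cS(\gt h)$.

For $d>r$, finite generation of $\cB_{r,d}$ is a theorem of O.\,Benoist \cite[Theorem~3.21]{Be}, \cite[Theorem~1.3]{Be2}. We also need to control the singularities, and argue differently. Let $W$ be a smooth projective variety and $\Delta'$ an effective $\mathbb Q$-divisor such that $(W,\Delta')$ is klt and $-(K_W+\Delta')$ is ample. Then the Cox ring of $W$ is finitely generated \cite[Corollary~1.3.2]{BCHM} and has log terminal, hence rational, singularities \cite[Theorem~1.1]{GOST}.

\begin{prop}\label{cox}
For $r\ge2$ and any $d$, the algebra $\cB_{r,d}$ is finitely generated and has rational singularities.
\end{prop}
\begin{proof}
Let $\mathcal E_d$ be the bundle on $\mathbb P(\cP_r)$ with fibres $H^0(Z_f,\cO(d))$, and $W$ the variety of lines in its fibres. Then $\cB_{r,d}=\bigoplus_{i,j}H^0(\cS^j\mathcal E_d^*(i))$ is the Cox ring of $W$.

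Let $h$ be the hyperplane class of the base and $\zeta$ the class of $\cO_W(1)$. The universal scheme $Z_f$ is a divisor of type $(1,r)$ in $\mathbb P(\cP_r)\times\mathbb P^1$. Its ideal sequence gives $c_1(\mathcal E_d)=(d-r+1)h$. Hence $-K_W=r\zeta+(d+2)h$.

The determinant of the multiplication map $\mathcal E_0\otimes\cO_W(-1)\to\mathcal E_d$ defines the resultant divisor $\Delta$, of class $r\zeta+dh$. Therefore
$$-\bigl(K_W+(1-\epsilon)\Delta\bigr)=2h+\epsilon\Delta,$$
which is ample for small rational $\epsilon>0$.

It remains to see that $(W,(1-\epsilon)\Delta)$ is klt, that is, $|{\rm Res}|^{2\epsilon-2}$ is locally integrable. Locally, $f$ is a monic polynomial and $\phi$ is a polynomial of degree less than $r$. Take the roots $x_i$ of $f$ and $y_j$ of $f+\phi$ as new variables. The Jacobian is a product of two Vandermonde determinants. By Cauchy's identity, the integrand becomes
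$$\prod_{i,j}|x_i-y_j|^{2\epsilon}\cdot\Bigl|\det\Bigl(\frac1{x_i-y_j}\Bigr)\Bigr|^2 .$$
On a bounded set this is at most a constant times $\sum_{\sigma\in S_r}\prod_i|x_i-y_{\sigma(i)}|^{2\epsilon-2}$, which is integrable.
\end{proof}

\section{Modules with a trivector}

Let $n=6,7,8$. By \cite{SK}, $\C[\Lambda^3E]^G=\C[p]$ with $\deg p=4,7,16$, and the non-zero level sets of $p$ are $G$-orbits. Fix $x$ with $p(x)=1$. Its isotropy group $H$ is $\SL_3\times\SL_3$, $G_2$, ${\rm PGL}_3$, acting on $E=\C^3\oplus\C^3$, $\C^7$, $\gt{sl}_3$, respectively.

In each case $x$ is fixed by an involution $\sigma\in\GL(E)$: the swap of the two summands, an involution of $G_2$, and $u\mapsto-u^t$. Subscripts $\pm$ refer to eigenspaces of $\sigma$. We have $\dim E_+=3$ and $\dim\gt h_-=8,8,5$. The restriction map $\gt h_-\to\Hom(E_+,E_-)$ is injective. This is clear for $n=6$ and follows from $\gt h\subset\gt{so}(E)$ otherwise.

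Let $X'=mE\oplus kE^*$. For a polynomial $F$ in $(y,v,w)\in\gt h^*\times X'$, let $F^\bullet$ be its component of the highest total degree in $(y_-,v_+,w_-)$. The next lemma combines the highest components of \cite{P} with the idea of \cite[Theorem~2.3]{PY2}.

\begin{lm}\label{lift}
Suppose that $R(H,X')$ is freely generated by eigenvectors $F_i$ of $\sigma$ that are homogeneous in each of $y,v,w$. If the $F_i^\bullet$ are algebraically independent, then $R(G,\Lambda^3E\oplus X')$ is a polynomial ring over $B$.
\end{lm}
\begin{proof}
Write $x=x_0+x_1$ with $x_0\in\Lambda^3E_+$ and $x_1\in E_+\otimes\Lambda^2E_-$. Put $x(\tau)=\tau x_0+x_1$. Let $g_s$ act as $s$ on $E_+$ and as $1$ on $E_-$, so that $g_sx=s\,x(s^2)$. A covariant $\Psi$ of degree $e$ on $\Lambda^3E$ with values in a ${\rm PGL}_n$-module then satisfies
\begin{equation}\label{weight}
\Psi(x(s^2))=s^{(9-n)e/n}\,g_s\Psi(x).
\end{equation}
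In particular, $p(x(\tau))=\tau$.

We claim that $Gx_1$ is dense in $\{p=0\}$. Let $\delta=\binom n3$. For $x'\in\Lambda^3E$, the $(\delta-1)$-th exterior power of the map $\gt g\to\Lambda^3E$, $\xi\mapsto\xi x'$, has the form $\Phi(x')\otimes d_{x'}p$, where $\Phi(x')\in\Lambda^{\dim\gt h}\gt g$. The covariant $\Phi$ is polynomial, since $dp\ne0$ on a big subset. Its degree is $\delta-\deg p=16,28,40$, and $\Phi(x)$ spans $\Lambda^{\dim\gt h}\gt h$.

For $\Phi$, the exponent in \eqref{weight} equals $\dim\gt h_-$. Now $g_s$ fixes $\gt h_+$, while on $\gt h_-$ the map $s\,{\rm Ad}(g_s)$ tends to the injection into $\Hom(E_+,E_-)$ as $s\to0$. Hence $\Phi(x_1)\ne0$. Also $d_{x_1}p\ne0$. So $\dim Gx_1=\delta-1$, as claimed.

Regard $F_i$ as a function on $\gt g^*\times X'$. Since $g_{-s}=-\sigma g_s$, the Laurent polynomial $F_i\circ g_s^{-1}$ is even or odd in $s$. Multiplying it by a power of $s$, we get a polynomial $F_{i,\tau}$ in $\tau=s^2$ with $F_{i,0}\ne0$. For $\tau\ne0$, the $F_{i,\tau}$ freely generate $R(G_{x(\tau)},X')$. By the description of ${\rm Ad}(g_s)$ above, the $F_{i,0}$ are the pull-backs of the $F_i^\bullet$ under a surjective linear map. So they are algebraically independent.

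The image of the map $G\times\gt g^*\times\C\times X'\to\gt q^*$, $(g,A,\tau,v,w)\mapsto g(A,x(\tau),v,w)$, is big. By Igusa's lemma, the family $F_{i,\tau}$ is the restriction of some $\tilde F_i\in R$.

Conversely, take $F\in R$. Its restriction to $x(\tau)$, $\tau\ne0$, is a polynomial in the $F_{i,\tau}$. These are independent for all $\tau$, so the coefficients are polynomials in $\tau$, as in Lemma~\ref{good}. Thus $R=\C[p,\tilde F_1,\tilde F_2,\dots]$. These free generators are homogeneous in $A$, and those of degree zero generate $B$.
\end{proof}

\begin{prop}\label{tri}
If $X=\Lambda^3E\oplus mE\oplus kE^*$ with $n=6,7,8$, or $X=2\Lambda^3E$ with $n=6$, then $R$ is a polynomial ring over $B$.
\end{prop}
\begin{proof}
Let $n=6$. If $m\ge3$ or $k\ge3$, then $R=B$. Otherwise $R(\SL_3,m\C^3\oplus k\C^{3*})$ has free multi-homogeneous generators $f_i$, by Theorem~\ref{A} or Chevalley's theorem. The algebra $R(H,X')$ is its tensor square. Put $\gamma_0=(y_-,v_+,w_-)$ and $\gamma_1=(y_+,v_-,w_+)$. Then $R(H,X')$ is generated by $f_i(\gamma_0+\gamma_1)\pm f_i(\gamma_0-\gamma_1)$. The highest components $2f_i(\gamma_0)$ and $2d_{\gamma_0}f_i(\gamma_1)$ are independent, so Lemma~\ref{lift} applies.

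Let $n=7,8$. If $m+k\ge2$, then a generic stabiliser lies in $\gt{sl}_2$ and Lemma~\ref{ind1} applies. If $m=k=0$, then Lemma~\ref{lift} applies, because $\gt h_-$ contains a Cartan subalgebra of $\gt h$. Suppose that $m+k=1$, and identify $X'$ with $E$ as an $H$-module. For $u\in X'$, let $u_0$ be the component counted in $F^\bullet$. It is $u_+$ if $m=1$ and $u_-$ if $k=1$.

For $n=8$, the algebra $R(H,X')$ is freely generated by $\tr u^2$, $\tr u^3$, $\tr u^2y$, $\tr uy$ \cite{T}. If $u_0=u_-$, the highest components are the restrictions to pairs of symmetric matrices. They are already independent on diagonal matrices. If $u_0=u_+$, the highest components are
$$\tr u_+^2,\qquad3\tr u_+^2u_-,\qquad\tr u_+^2y_-,\qquad\tr(u_+y_++u_-y_-),$$
and each involves a variable absent from the preceding ones.

For $n=7$, the algebra $R(H,X')$ is free \cite[Table~1]{PY2}. By \cite[Theorem~2.5]{Y}, it is generated by $(u,u)$ and two invariants $F_2,F_3$, which restrict to the basic invariants of $\gt h_u\cong\gt{sl}_3$ for each non-isotropic $u$. For non-isotropic $u_0$, the involution $\sigma$ preserves $\gt h_{u_0}$. It acts there non-trivially, as $\dim\gt h_+=6$. Hence the highest components of the first two generators are $(u_0,u_0)$ and $F_2(y_-,u_0)$.

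If $\sigma$ is outer on some $\gt h_{u_0}$, then $F_2(y_-,u_0)$ and $F_3(y_-,u_0)$ are independent functions of $y_-$. If it is always inner, then $F_3(y_-,u_0)=0$, while $F_3(y,u_0)$ has a non-zero term linear in $y_+$. Then $F_3^\bullet$ involves $y_+$. In both cases Lemma~\ref{lift} applies.

Finally, $2\Lambda^3\C^6$ is the odd part of an inner $\mathbb Z_2$-grading of $E_6$, of rank $4$ and with even part $\gt{sl}_6\oplus\gt{sl}_2$. We argue as in \cite{P,PY1}. A generic stabiliser in the even part is a two-dimensional torus. It lies in $\gt{sl}_6$, since $H$ already has a two-dimensional generic stabiliser on $\Lambda^3E$. By Kostant's criterion, it is spanned by the differentials of the basic invariants of $E_6$ of degrees $5$ and $9$.

The points of $X$ where these differentials are dependent form an $\SL_6{\times}\SL_2$-stable cone. A divisor in this cone would contain the null-cone. But $X$ contains a regular nilpotent element of $E_6$ \cite{KR}. Hence Lemma~\ref{good} applies.
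\end{proof}

\section{Arbitrary modules}

Let $\mu(X)$ be the Dynkin index, normalised by $\mu(E)=1$. By a theorem of Andreev, Vinberg, and Elashvili \cite{AVE}, a generic stabiliser is zero if $\mu(X)>\mu(\gt g)=2n$. Up to duality, the non-trivial simple modules with $\mu\le2n$ are $E$, $\Lambda^2E$ ($n\ge4$), $\cS^2E$, $\gt g$, and $\Lambda^3E$ ($n=6,7,8$). Their indices are $1$, $n-2$, $n+2$, $2n$, and $6,10,15$.

\begin{proof}[End of the proof of Theorem~\ref{B}]
Replacing $X$ by $X^*$ does not change $R$. If $\mu(X)>2n$, then $R=B$. So let $\mu(X)\le2n$, and write $X=W\oplus mE\oplus kE^*$, where $W$ contains neither $E$ nor $E^*$. Up to duality, the following possibilities remain.
\begin{itemize}
\item $W=0$. Either $X=0$, or $R=B$, or $X$ occurs in Theorem~\ref{A}.
\item $X=\gt g$. Here $R$ is a polynomial ring over $B$ by \cite{T}.
\item $W=\cS^2E$ or $\Lambda^2E$. See Proposition~\ref{one}.
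\item $W$ consists of a symmetric and an exterior square. Then $m=k=0$, see Proposition~\ref{toral}.
\item $W=\Lambda^3E$, or $X=2\Lambda^3\C^6$. See Proposition~\ref{tri}.
\item $W=\Lambda^3\C^6\oplus\Lambda^2\C^6$. As an $\SL_3{\times}\SL_3$-module, $\Lambda^2\C^6$ is the sum of $\C^3\otimes\C^3$ and one covector module for each factor. So a generic stabiliser lies in $\gt{sl}_2$, and Lemma~\ref{ind1} applies.
\item $W$ consists of two exterior squares. For $m+k\le1$, see Section~\ref{s-two}. For $m+k\ge2$, a generic stabiliser is zero. This is clear if the stabiliser of the two forms is $\bigoplus\gt{sl}(E_i)$. If it is $\cP_{2r-1}^*$, use the fact that the multiples of two coprime forms of degrees at most $r$ span $\cP_{2r-1}$.
\item $W$ consists of three or more exterior squares. Then $n\le6$. If two of the forms have stabiliser $\bigoplus\gt{sl}(E_i)$, then the components of a third in $E_i\otimes E_j$ identify the planes, and a generic stabiliser embeds in $\gt{sl}_2$. Otherwise $W=3\Lambda^2\C^5$. In the notation of Section~\ref{s-pen}, the third form has a component $b\wedge b'\in\Lambda^2\cP_2$. An element $h\in\cP_3^*$ fixing this form annihilates $b\cP_1+b'\cP_1=\cP_3$. In both cases Lemma~\ref{ind1} applies.\qedhere
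\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Rational singularities pass to quotients by reductive groups \cite{Bo}. They also pass from the fibres of a flat morphism with smooth base to its total space \cite{El}.

Trivial summands of $V$ only add free generators. The algebra $B$ is finitely generated and has rational singularities, and so does a polynomial ring over it. The variety $Y_{m,k,j}$ has rational singularities by Kempf's theorem. The algebras $\cB_{r,d}$ are covered by Proposition~\ref{cox}, except for $\cB_{1,3}$, where $\dim\gt g_x=1$ and Lemma~\ref{ind1} applies.

The hypersurface of Theorem~\ref{B}({\sf i}) is a flat family of quadrics $pb_4-b_2^2=c$ over an affine space. The algebra of Theorem~\ref{A}({\sf ii}) is the algebra of $\SL_2$-invariants on the hypersurface
$$\{(M,P,z)\in{\rm Mat}_{k\times k}\times\cP_{n-k}\times\C^2\mid\det M=P(z)\}.$$
This is a flat family of the varieties $\det M=c$. In both families all fibres have rational singularities.

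Thus $R$ is always finitely generated and has rational singularities. In particular, it is Cohen--Macaulay. Being factorial, it is Gorenstein.
\end{proof}

\begin{rmk}
We do not list minimal generators of $\cB_{r,d}$ or $\cC_N$. For $X=E\oplus E^*$ we have $R\cong\cC_{n-1}$. So finding minimal generators of $R$ for all $V$ contains the classical problem of finding the basic covariants of binary forms of all degrees.
\end{rmk}

\end{document}
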